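\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\Lo}{\otimes^{\mathrm L}}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[Formality and the level of a pullback]
{On the order of formality which determines the level of a pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuribayashi showed that the level of a pullback $E\times_BX\to X$ can be computed
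from cohomology when the diagram $E\to B\leftarrow X$ is formal. We determine how much
formality this requires. Let $p$ be the projective dimension of $H^*(E)$ over $H^*(B)$,
and suppose that the level $\ell$ predicted by cohomology is finite. Over any field, the
prediction is correct if the diagram is formal to order $\max\{p,2\ell-4\}$.
For every $p\geq 2$ and every possible $\ell$, a rational example shows that no smaller order
suffices. We also obtain the sharp upper bound for the level at each order, and we list
all the levels that can occur when no formality is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Avramov, Buchweitz, Iyengar and Miller \cite{ABIM} attached to a differential graded (DG)
module its \emph{level}, the least number of finitely generated free layers from which it can be
assembled up to retracts. Kuribayashi \cite{K1} applied this to the $C^*(X)$-module
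$C^*(Y)$ given by a map $Y\to X$ and obtained a homotopy invariant $\level_X(Y)$.
His main theorem \cite[Theorem 2.5]{K1} concerns the pullback of a fibration $q:E\to B$ along
a map $f:X\to B$. It states that
\begin{equation}\label{eq:K}
\level_X(E\times_BX)=\level_{H^*(X)}\bigl(H^*(E)\Lo_{H^*(B)}H^*(X)\bigr)
\end{equation}
if the three spaces and the two maps are simultaneously formal. The same hypothesis underlies
the estimates for pullbacks in the sequel \cite[Theorem 2.2]{K2}. Some hypothesis is necessary:
in \cite[Example 4.3]{K1} the left side of \eqref{eq:K} is finite and the right side is not.

Several general tools are available without formality. The level exceeds the projective
dimension of a finitely resolved cohomology module by at most one \cite[Section 5]{ABIM}.
It can be estimated by ghost maps and transported by Koszul duality \cite{K3}.
Katzarkov and Kerr \cite{KK} study levels over an $A_\infty$-algebra through the length
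filtration of the bar construction, and they show that higher products can affect them.
These results do not say which higher products have to vanish for \eqref{eq:K} to hold.

We answer that question here. Formality is replaced by formality \emph{to order $r$}, a
condition which is empty for $r=1$ and follows from Kuribayashi's hypothesis for $r=\infty$.
Let $p$ be the projective dimension of $H^*(E)$ over $H^*(B)$ and let $\ell$ be the right side of
\eqref{eq:K}. When $\ell$ is finite, Theorem \ref{thm:main} proves \eqref{eq:K} at order
$\max\{p,2\ell-4\}$. For instance, the formula needs no formality at all if $p\leq 1$, and it holds for
all spaces with evenly graded cohomology if $p=2$. Theorem \ref{thm:sharp} shows that
this order is the least possible for each pair $(p,\ell)$.

Below that order, cohomology still bounds the level from above.
Theorem \ref{thm:upper} gives the best such bound for each $r$, $p$ and $\ell$.
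For arbitrary fibre squares with $\ell$ finite, Theorem \ref{thm:all} describes exactly how
the two sides of \eqref{eq:K} can differ.

Section 2 gives the precise statements, and Sections 3 to 6 contain the proofs.

\section{Results}

Cochains and cohomology have coefficients in a field $\K$. Spaces are connected, have the homotopy
type of CW complexes and have cohomology of finite type. Modules are right modules, and
$(\Sigma M)^i=M^{i+1}$. For a DG module $M$ over a DG algebra $A$, we write $\level_AM\leq n$ if
$M$ is a retract, in the derived category $\D(A)$, of an iterated extension of $n$ finite sums of
shifts of $A$. For a map $Y\to X$ we put $\level_X(Y)=\level_{C^*(X)}C^*(Y)$.

By a \emph{fibre square} we mean the pullback of a fibration $q:E\to B$ along a map
$f:X\to B$, where $B$ and $X$ are simply-connected. It has three invariants:
\begin{gather*}
L=\level_X(E\times_BX),\qquad p=\pd_{H^*(B)}H^*(E),\\
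\ell=\level_{H^*(X)}\bigl(H^*(E)\Lo_{H^*(B)}H^*(X)\bigr).
\end{gather*}
The minimal free resolution of $H^*(E)$ shows that $\ell$ is finite exactly when
$\operatorname{Tor}^{H^*(B)}(H^*(E),\K)$ has finite dimension. In that case $1\leq\ell\leq p+1$.

The pair $(q,f)$ always has a \emph{minimal model}. This consists of $A_\infty$-algebra structures
$\{m^B_k\}$ on $H^*(B)$ and $\{m^X_k\}$ on $H^*(X)$, an $A_\infty$-morphism $\{f_k\}$ between
them, and an $A_\infty$-module structure $\{m_k^E\}$ on $H^*(E)$ over $H^*(B)$; see the Appendix.

\begin{defn}\label{defn:order}
Let $1\leq r\leq\infty$. The pair $(q,f)$ is \emph{formalizable to order $r$} if it has a
minimal model in which
\[
m_k^B=0,\ m_k^X=0,\ m_k^E=0\quad(3\leq k\leq r+1),\qquad f_k=0\quad(2\leq k\leq r).
\]
\end{defn}

This is the usual notion of partial formality for algebras and modules, applied to a diagram;
compare \cite{DH} and \cite{Ml}. As in \cite{AZ}, only the module structure of $C^*(E)$ is
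involved. Every pair is formalizable to order $1$. A relatively $\K$-formalizable pair in the
sense of \cite[Definition 2.3]{K1} is formalizable to order $\infty$; see the Appendix.
Hence the following theorem contains \cite[Theorem 2.5]{K1}.

\begin{thm}\label{thm:main}
Suppose that $(q,f)$ is formalizable to order $r$. Then $L=\ell$ provided that
\[
r\geq\max\{p,\,2\ell-4\}\quad\text{if }\ell<\infty,\qquad r\geq p\quad\text{if }\ell=\infty.
\]
More generally, if $\ell<\infty$ and $p\leq r<\infty$, then
$\min\{\ell,\lfloor r/2\rfloor+2\}\leq L\leq\ell$.
\end{thm}

Call a graded vector space \emph{$r$-sparse} if it is concentrated in degrees divisible by $r$.
Call a fibre square $r$-sparse if $H^*(B)$, $H^*(E)$ and $H^*(X)$ are. Since $m_k$ has degree
$2-k$ and $f_k$ has degree $1-k$, the pair of maps in an $r$-sparse square is formalizable to order $r$.
This gives cases in which the hypothesis can be read off from cohomology.

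\begin{cor}
The formula \eqref{eq:K} holds for every fibre square with $p\leq1$, and for every $r$-sparse
fibre square with $2p-2\leq r$.
\end{cor}

For example, let $X$ be any simply-connected space with evenly graded cohomology. The level of a
principal $U(2)$- or $SU(3)$-bundle over $X$ is the level of the Koszul complex on its Chern
classes, whether or not $X$ is formal.

For smaller orders we have an inequality. Write $p+1=a(\ell+r)+b$ with $0\leq b<\ell+r$, and put
\[
\Phi_r(p,\ell)=a\ell+\min\{b,\ell\}.
\]

\begin{thm}\label{thm:upper}
If $\ell<\infty$ and $(q,f)$ is formalizable to order $r<\infty$, then $L\leq\Phi_r(p,\ell)$.
\end{thm}

Neither the order in Theorem \ref{thm:main} nor the bound in Theorem \ref{thm:upper} can be lowered.

\begin{thm}\label{thm:sharp}
Let $\K=\Q$, and let $r\geq1$, $p\geq0$ and $1\leq\ell\leq p+1$ be integers.
\begin{enumerate}
\item[(i)] If $r<\max\{p,2\ell-4\}$, there is a fibre square with invariants $p$ and $\ell$,
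formalizable to order $r$, for which $L\neq\ell$.
\item[(ii)] There is an $r$-sparse fibre square with invariants $p$ and $\ell$ for which
$L=\Phi_r(p,\ell)$.
\end{enumerate}
\end{thm}

The last theorem describes what remains of \eqref{eq:K} when formality is dropped altogether.

\begin{thm}\label{thm:all}
For every fibre square with $\ell<\infty$, one has $1\leq\ell\leq p+1$ and
\[
L=\ell\quad\text{if }p\leq1,\qquad
1\leq L\leq p+1-\Bigl\lfloor\frac{p+1}{\ell+1}\Bigr\rfloor\quad\text{if }p\geq2.
\]
For $\K=\Q$, every triple of integers $(p,\ell,L)$ satisfying these conditions occurs.
\end{thm}

Section 3 collects the facts we need on twisted complexes. Theorems \ref{thm:main} and
\ref{thm:upper} are proved in Section 4. Section 5 turns DG modules into fibre squares, and
the examples of Section 6 then give Theorems \ref{thm:sharp} and \ref{thm:all}.

\begin{rem}
The two terms of $\max\{p,2\ell-4\}$ have different origins. Order $p$ ensures that the
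differential of the free resolution of $H^*(E)$ needs no correction. Even then, a higher product
on $X$ can make the resulting complex a retract of one with fewer layers, and order $2\ell-4$
excludes this.
\end{rem}

\begin{rem}
The equalities and inequalities above hold over every field, but our examples are rational, and
we do not prove optimality in each positive characteristic. Nor do we determine the best
\emph{lower} bound for $L$ throughout the range $1<r<\max\{p,2\ell-4\}$.
\end{rem}

\section{Twisted complexes and the levels}

Let $\A=(R,\{m_k\})$ be a strictly unital $A_\infty$-algebra with $m_1=0$, where $R$ is
non-negatively graded of finite type, $R^0=\K$ and $R^1=0$. We also regard the graded algebra $R$
as an $A_\infty$-algebra with no higher products.

We use the language of twisted complexes; see \cite[Section 7]{Ke} and \cite[Chapters 6 and 7]{LH}.
The operations $m_k$ are applied to matrices over $R$, and the standard signs are absorbed in the notation.
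A \emph{twisted complex} $P=(V,\delta)$ over $\A$ is a graded vector space $V$ of generators with a map
$\delta:V\to V\otimes R$ of degree one such that $\sum_km_k(\delta,\dots,\delta)=0$.
We require an exhaustive filtration $0=F^0\subset F^1\subset\cdots$ of $V$ with
$\delta F^i\subset F^{i-1}\otimes R$. We call $P$ \emph{$n$-stage} if one can take $F^n=V$, and
\emph{finite} if $\dim V<\infty$.

For $Q=(W,\delta_Q)$, the complex $\Hom(P,Q)=\Hom_\K(V,W\otimes R)$ has differential
\begin{equation}\label{eq:D}
D\varphi=\sum_{a,b\geq0}m_{a+b+1}
(\underbrace{\delta_Q,\dots,\delta_Q}_{a},\varphi,\underbrace{\delta_P,\dots,\delta_P}_{b}).
\end{equation}
A \emph{morphism} is a cycle of degree zero. Composition is defined likewise, by inserting
the maps $\delta$ in all possible ways. If $\A$ is a minimal model of a DG algebra $A$, then twisted
complexes correspond to semifree modules and their homotopy category is equivalent to $\D(A)$.
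Isomorphisms, splittings and retracts are understood in this category. We have $\level_\A P\leq n$ exactly
when $P$ is a retract of a finite $n$-stage twisted complex; compare \cite[Theorem 4.2]{ABIM}.
Derived extension of scalars along an $A_\infty$-morphism $\{f_k\}$ sends $(V,\delta)$ to
$(V,\sum_kf_k(\delta,\dots,\delta))$.

A bar denotes reduction along the augmentation $R\to\K$. The complex $\bar P=(V,\bar\delta)$
represents $P\Lo\K$, and reduction respects composition. A morphism $\varphi$ of finite
twisted complexes is an isomorphism if $H(\bar\varphi)$ is. To see this, filter its cone by the degree in $R$.

For an integer $j$, let $\tau_jP$ be the twisted complex on $V^{<j}\oplus\ker(\bar\delta|V^j)$.
This is well defined because $\delta-\bar\delta$ lowers the degree of generators.

\begin{lem}\label{lem:trunc}
If a finite twisted complex $P$ is a retract of a finite $n$-stage twisted complex $Q$, then $\tau_jP$ is a
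retract of the $n$-stage twisted complex $\tau_jQ$.
\end{lem}

\begin{proof}
Intersecting the filtration of $Q$ with $\tau_jQ$ shows that $\tau_jQ$ is $n$-stage. For a morphism
$\varphi$, the reduction $\bar\varphi$ is a chain map and $\varphi-\bar\varphi$ lowers the degree of
generators. Thus $P\to Q\to P$ restricts to $\tau_jP\to\tau_jQ\to\tau_jP$. This composite induces
the identity on $H(\overline{\tau_jP})=H^{\leq j}(\bar P)$, so it is an isomorphism.
\end{proof}

The next lemma moves a splitting between $\A$ and $R$ when only one of the two maps is known to be
a morphism over both.

\begin{lem}\label{lem:transfer}
Suppose that $m_k=0$ for $3\leq k\leq 2n-1$. Let $P$ and $Q$ be finite twisted complexes over both
$\A$ and $R$, with $Q$ $n$-stage. Let $\varphi:P\to Q$ (respectively $\varphi:Q\to P$) be a morphism
over both. If $\varphi$ is a split monomorphism (respectively a split epimorphism) over one of $\A$ and $R$,
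then it is so over the other.
\end{lem}

\begin{proof}
Over the first structure, compose $\varphi$ with a one-sided inverse to get a morphism $e:Q\to Q$ for which
$H(\bar e)$ is idempotent. The differential \eqref{eq:D} of $\Hom(Q,Q)$ involves $m_k$ only
for $k\leq2n-1$. Hence $e$ is also a morphism over the second structure, over which we now work.

The endomorphism algebra of $Q$ has finite dimension, so some polynomial $e'$ in $e$ is an idempotent with
$H(\bar e')=H(\bar e)$. Let $Q'$ be the summand of $Q$ defined by $e'$. The composite
$P\to Q\to Q'$ (respectively $Q'\to Q\to P$) becomes an isomorphism after applying $-\Lo\K$.
Its cone is a compact module, so its cohomology is bounded below, and a lowest non-zero cohomology group would
survive $-\Lo\K$. The composite is therefore an isomorphism.
\end{proof}

By a \emph{free complex} we mean a twisted complex over $R$ with a second grading
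$V=\bigoplus_{w\geq0}V_w$, the \emph{weight}, which $\delta$ lowers by exactly one. This is an
ordinary chain complex of graded free $R$-modules, viewed as a DG module. It is \emph{minimal} if
$\bar\delta=0$. We write $P_{[a,b]}$ for the subquotient on the generators of weights $a,\dots,b$.

A \emph{ghost} is a morphism which is zero on cohomology. The ghost lemma says that a composite of $n$ ghosts
starting at an object of level at most $n$ is zero \cite{Ch}, \cite[Section 2]{ABIM}. The constructions in the
next proof are standard; see \cite{Ch} for the tower and \cite{AGMSV} for the use of truncations.

\begin{lem}\label{lem:weights}
Let $P$ be a finite free complex with $\level_RP\leq n$.
\begin{enumerate}
\item[(i)] There are a finite $n$-stage free complex $G$ and weight-preserving morphisms
$\sigma:P\to G$ and $\pi:G\to P$ with $\pi\sigma\simeq\mathrm{id}$.
\item[(ii)] If $P$ is minimal, then $\level_RP_{[a,b]}\leq n$ for all $a\leq b$.
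\item[(iii)] If $F$ is a free resolution of a graded $R$-module, then for every weight-preserving chain map
$P\to F$ the composite $P\to F/F_{<n}$ is null-homotopic.
\end{enumerate}
\end{lem}

\begin{proof}
A weight-preserving map out of $P$ which vanishes in $\D(R)$ is null-homotopic. By taking a
homogeneous component, we may assume that the homotopy raises weight by one.

(i) Put $C_0=P$. Let $C_{i+1}$ be the cone of a weight-preserving map from a free module with zero differential
to $C_i$ which is onto on cohomology. Then $C_n$ is the cone of a map $\pi:G\to P$, where $G$ is an $n$-stage free
complex. The inclusion $P\to C_n$ is a composite of $n$ ghosts, and a null-homotopy of it provides $\sigma$.
Finally, replace $G$ by a finite free subcomplex containing the image of $\sigma$.

(ii) By minimality $\pi\sigma$ reduces to the identity of $V$. It therefore induces an automorphism
of $P_{[a,b]}$, which factors through $G_{[a,b]}$.

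(iii) The homology of $F/F_{<i}$ lies in weight $i$, so $F/F_{<i}\to F/F_{<i+1}$ is a ghost.
\end{proof}

We shall use the following consequence of (iii). If $F$ is a minimal resolution by finitely generated free modules and
$F_n\neq0$, then
\begin{equation}\label{eq:res}
\level_RF_{[0,n]}=n+1.
\end{equation}
Indeed, $F_{[0,n]}$ is $(n+1)$-stage, and the map $F_{[0,n]}\to F/F_{<n}$ has non-zero reduction.

\begin{lem}\label{lem:filt}
Let $(C,D)$ be a complex with a weight grading which is bounded below. Suppose that $D=D_1+D'$, where $D_1$
lowers weight by one and $D'$ lowers it by at least two. If $(C,D_1)$ is exact in weights $\leq a$,
then every $D$-cycle lying in weights $\leq a$ equals $Dy$ for some $y$ lying in weights $\leq a+1$.
\end{lem}

\begin{proof}
The component of highest weight of the cycle is a $D_1$-cycle, hence of the form $D_1y'$.
Subtract $Dy'$ and repeat.
\end{proof}

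\section{Proofs of Theorems \ref{thm:main} and \ref{thm:upper}}

Let $P^\circ=(V,\delta_1)$ be a free complex over $R$. We call a twisted complex $P=(V,\delta)$ over $\A$ an
\emph{$r$-deformation} of $P^\circ$ if $\delta-\delta_1$ lowers weight by at least $r+1$. For $r=\infty$ this
means that $\delta=\delta_1$. The first lemma is the perturbed resolution of Gugenheim and May \cite{GM},
with a bound on the size of the perturbation.

\begin{lem}\label{lem:model}
Choose a minimal model of $(q,f)$ as in Definition \ref{defn:order}, and put $R=H^*(X)$ and $\A=(R,\{m^X_k\})$.
Let $P^\circ$ be obtained from the minimal free resolution of $H^*(E)$ over $H^*(B)$ by extension of scalars to $R$.
Then $C^*(E\times_BX)$ is represented by an $r$-deformation $P$ of $P^\circ$.
\end{lem}

\begin{proof}
Put $S=H^*(B)$, and let $\varepsilon:(V\otimes S,\partial_1)\to H^*(E)$ be the minimal resolution. We construct an
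$r$-deformation $(V,\partial)$ over $(S,\{m_k^B\})$ such that $\varepsilon$ is a morphism to the
$A_\infty$-module $H^*(E)$. The two conditions are
\[
\sum_k m_k^B(\partial,\dots,\partial)=0,\qquad\sum_k m_k^E(\varepsilon,\partial,\dots,\partial)=0.
\]

Put $\partial=0$ on $V_0$, and suppose that $\partial$ is defined on $V_{<w}$. The cone of $\varepsilon$ on this
part has underlying complex $C=H^*(E)\oplus\Sigma(V_{<w}\otimes S)$, in which we give $H^*(E)$ weight $-1$.
For $v\in V_w$, the two conditions say precisely that $\partial v$ is a cycle of $C$. By the hypothesis on $m^B_k$ and
$m^E_k$, the differential $D$ of $C$ differs from the differential $D_1$ of the augmented resolution by terms which lower
weight by at least $r+1$. Moreover $(C,D_1)$ is exact in weights $\leq w-2$.

For a basis element $v$ of $V_w$, the cycle $D\partial_1v$ lies in weights $\leq w-r-2$. By Lemma \ref{lem:filt} it equals
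$Dy$ with $y$ in weights $\leq w-r-1$. As $D$ vanishes on $H^*(E)$, we may take $y$ in the other summand.
Put $\partial v=\partial_1v-y$. When the induction is finished, Lemma \ref{lem:filt} shows that the whole cone is acyclic.
Thus $(V,\partial)$ represents $C^*(E)$.

By the Eilenberg--Moore theorem \cite{Sm}, $C^*(E\times_BX)\cong C^*(E)\Lo_{C^*(B)}C^*(X)$ in $\D(C^*(X))$. This
module is represented by $(V,\delta)$ with $\delta=\sum_kf_k(\partial,\dots,\partial)$. Since $f_k=0$ for $2\leq k\leq r$,
the difference $\delta-f_1(\partial_1)$ lowers weight by at least $r+1$.
\end{proof}

In the next two propositions, $r$ is finite, $n\geq1$, and $m_k=0$ for $3\leq k\leq r+1$.

\begin{prop}\label{prop:up}
Let $P$ be an $r$-deformation of a finite free complex $P^\circ$ whose weights are at most $n+r-1$.
If $\level_RP^\circ\leq n$, then $\level_\A P\leq n$.
\end{prop}

\begin{proof}
For a twisted complex $C=(W,\delta)$, let $UC=\Hom((\K,0),C)=W\otimes R$ be its underlying complex of vector spaces.
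Regard $UC$ as a twisted complex whose structure map has scalar entries. As such it is isomorphic to a coproduct of shifts
of the free module. The identity of $W\otimes R$ is a morphism $UC\to C$, and it is onto on cohomology.
Let $TC$ be its cone. The inclusion $C\to TC$ is a ghost.

Suppose that $C$ is an $r$-deformation of $C^\circ$, and raise the weights of the new generators of $TC$ by one.
By \eqref{eq:D}, $TC$ is an $r$-deformation of the free complex $TC^\circ$ formed over $R$. Furthermore $H(TC^\circ)$ embeds in
$H(C^\circ)\otimes R$ with weights raised by one. It follows that $H(T^nP^\circ)$ vanishes in weights $<n$.
Filtering $P^\circ$ by weight, we find that $\Hom(P^\circ,T^nP^\circ)$ is exact in weights
$<n-(n+r-1)$, that is, in weights $\leq-r$.

Let $D_1$ be the differential of this complex and $D$ that of $\Hom(P,T^nP)$. Then $D-D_1$ lowers weight by at least $r+1$.
The inclusion $\iota:P\to T^nP$ is a cycle for both. By the ghost lemma over $R$, we have $\iota=D_1h$ with $h$ of weight one.
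So $\iota-Dh$ is a $D$-cycle in weights $\leq-r$, and it is a boundary by Lemma \ref{lem:filt}.

Hence $\iota$ is zero over $\A$, and $P$ is a retract of $\Sigma^{-1}(T^nP/P)$. The latter is an iterated extension of $n$
coproducts of shifts of the free module. A compact retract of such an extension has level at most $n$
\cite[Proposition 2.2.4]{BV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $P$ and $P^\circ$ from Lemma \ref{lem:model}. The free complex $P^\circ$ is finite and minimal, has weights
$0,\dots,p$, and has level $\ell$. Cut these weights into $a$ intervals of $\ell+r$ integers and one interval of $b$ integers.
By Lemma \ref{lem:weights}(ii) and Proposition \ref{prop:up}, each of the corresponding subquotients of $P$ has level at most
$\ell$. The last one is also $b$-stage. Levels are subadditive on triangles \cite[Lemma 2.4]{ABIM}, so
$L\leq a\ell+\min\{b,\ell\}$.
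\end{proof}

The opposite inequality is harder, because a retraction over $\A$ need not respect weights.
We use induction on the cohomological degree instead.

\begin{prop}\label{prop:down}
Let $P=(V,\delta)$ be a finite minimal free complex with weights at most $r$, so that $P$ is also a twisted complex over $\A$.
If $\level_\A P\leq n$ and $2n-2\leq r$, then $\level_RP\leq n$.
\end{prop}

\begin{proof}
We have $m_k=0$ for $3\leq k\leq2n-1$, so Lemma \ref{lem:transfer} applies. By minimality $\tau_jP$ is the free subcomplex on
$V^{\leq j}$, and $\level_\A\tau_jP\leq n$ by Lemma \ref{lem:trunc}. By induction on $j$, we may therefore assume
that $P=\tau_jP$ and that $P'=\tau_{j-1}P$ satisfies $\level_RP'\leq n$.

We first replace $P$ by an $(n+1)$-stage complex. Lemma \ref{lem:weights}(i) gives a finite $n$-stage free complex $G$ and a
weight-preserving split monomorphism $\sigma:P'\to G$ over $R$. After applying $\tau_{j-1}$, we may assume that $G$ is generated in
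degrees $<j$. A term of $D\sigma$ involving $m_k$ lowers weight by $k-1$. It vanishes for $k\geq r+2$, since $P'$ has weights at
most $r$ and $G$ has no negative weights. So $\sigma$ is a morphism over $\A$ as well. By Lemma \ref{lem:transfer} it is a split
monomorphism over $\A$.

Over both structures, $P$ is the cone of the morphism $\theta:(\Sigma^{-1}V^j,0)\to P'$ given by $\delta$. The same count of
weights shows that the composite $\sigma\theta$ is the same over $\A$ as over $R$. Let $G^+$ be its cone.
It is an $(n+1)$-stage twisted complex over both, with last stage $V^j$, and it is generated in degrees $\leq j$.
Since $\sigma$ splits, we have
\begin{equation}\label{eq:split}
G^+\cong P\oplus\operatorname{cone}(\sigma)
\end{equation}
over both structures, and $\operatorname{cone}(\sigma)$ is a retract of $G$. In particular $\level_\A G^+\leq n$.

Choose a split epimorphism $\pi:Q\to G^+$ over $\A$, with $Q$ finite and $n$-stage. By Lemma \ref{lem:trunc}, we may assume that $Q$ is
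generated in degrees $\leq j$. In the formula \eqref{eq:D} for $D\pi$ we have $a\leq n$ and $b\leq n-1$. The only term involving a
possibly non-zero higher product is therefore
\[
m_{2n}(\underbrace{\delta_{G^+},\dots,\delta_{G^+}}_{n},\pi,\underbrace{\delta_Q,\dots,\delta_Q}_{n-1}),\qquad n\geq2.
\]
As $G$ is $n$-stage, this term involves only the component of $\pi$ with values in $V^j\otimes R$. The generators of $Q$ have
degrees $\leq j$, so the entries of that component lie in $R^0=\K$. The term vanishes by strict unitality.

Thus $\pi$ is also a morphism over $R$, and it is a split epimorphism over $R$ by Lemma \ref{lem:transfer}.
Now \eqref{eq:split} gives $\level_RP\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all cases $r\geq p$, so $P$ and $P^\circ$ in Lemma \ref{lem:model} are the same pair $(V,\delta)$, and $\bar\delta=0$.
If $\ell=\infty$, then $H(P\Lo\K)=V$ has infinite dimension, and so $L=\infty$.

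Let $\ell<\infty$. We may assume that $r$ is finite. Proposition \ref{prop:up} gives $L\leq\ell$. If $L<\ell$, then
Proposition \ref{prop:down} with $n=L$ forces $2L-2>r$, that is, $L\geq\lfloor r/2\rfloor+2$. This proves the inequalities.
If $r\geq2\ell-4$, then $\lfloor r/2\rfloor+2\geq\ell$, and hence $L=\ell$.
\end{proof}

\section{Realization of modules by fibre squares}

From now on $\K=\Q$. Fix integers $r\geq1$ and $p\geq0$. Let $A$ be a non-negatively graded commutative DG algebra of finite type with
$A^0=\Q$ and $A^1=0$, and suppose that $R=H(A)$ is $r$-sparse. Adjoin cocycles $t_1,\dots,t_p$ of degree $2r$ to form $A[t]$, and put $S=R[t]$.
We map $A[t]$ to $A$ by $t_i\mapsto0$.

A \emph{datum} is a pair $(A,M)$, where $M$ is a finitely generated semifree $A[t]$-module such that $H(M)$ is non-zero,
$r$-sparse and of projective dimension at most $p$ over $S$. Put
\[
L(M)=\level_A(M\otimes_{A[t]}A),\qquad\ell(M)=\level_R(H(M)\Lo_SR).
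\]

\begin{lem}\label{lem:realize}
For every datum $(A,M)$ there is an $r$-sparse fibre square whose invariants are $p$, $\ell(M)$ and $L(M)$.
\end{lem}

\begin{proof}
Let $M'$ be the direct sum of $M$ and the Koszul complex on $t_1,\dots,t_p$ over $A[t]$. Then $\pd_SH(M')=p$. The new summand
contributes only free modules after either base change, so $L(M')=L(M)$ and $\ell(M')=\ell(M)$.

Let $c$ be a large multiple of $2r$, and form the square-zero extension $A[t]\oplus\Sigma^{-c}M'$. By Sullivan's theory,
the diagram $A[t]\oplus\Sigma^{-c}M'\leftarrow A[t]\to A$ is a model of a diagram $E\to B\leftarrow X$ of simply-connected
spaces, in which we may take $E\to B$ to be a fibration. Polynomial forms and singular cochains are connected by natural
quasi-isomorphisms of DG algebras; see \cite[Sections 10 and 17]{FHT}. The three invariants can therefore be computed from this model.
The free summand $A[t]$ changes none of them.
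\end{proof}

\begin{rem}\label{rem:sum}
Two data $(A,M)$ and $(A',M')$ give a datum $(A\otimes A',(M\otimes A')\oplus(A\otimes M'))$. Its invariants are
$\max\{L(M),L(M')\}$ and $\max\{\ell(M),\ell(M')\}$. Indeed, extension of scalars never raises levels, and $A$ and $A'$ are
retracts of $A\otimes A'$.
\end{rem}

The next lemma makes an arbitrary complex appear in the base change of a resolution.

\begin{lem}\label{lem:cube}
Let $s\leq p$, and let $P=\bigoplus_{j=0}^sV_j\otimes A$ be a non-zero finitely generated semifree module with differential
$d_A+\sum_{i<j}\delta_{ij}$, where $\delta_{ij}:V_j\otimes A\to V_i\otimes A$. Suppose that $V_j$ lies in degrees congruent to $-j$
modulo $r$, and that the free complex $P^\circ=(\bigoplus_jV_j\otimes R,\sum_j[\delta_{j-1,j}])$ is minimal.
Then there is a datum $(A,M)$ with
\[
\ell(M)=\level_RP^\circ,\qquad L(M)=\max_{0\leq a\leq b\leq s}\level_AP_{[a,b]}.
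\]
\end{lem}

\begin{proof}
Let $K=\Q[t]\otimes\Lambda(y_1,\dots,y_s)$ with $dy_i=t_i$, and put $K_j=\Sigma^{j(2r-1)}K$. The derivative with respect to $y_j$ is a
chain map $\partial_j:K_j\to K_{j-1}$ of degree zero. Define
\[
M=\bigoplus_jV_j\otimes A\otimes K_j,\qquad
d=d_A+d_K+\sum_{i<j}\delta_{ij}\otimes\partial_{i+1}\cdots\partial_j.
\]
The equation $d^2=0$ follows from the same equation for $P$.

Filter $M$ by the number of factors $y_i$. The $E_1$-term is the complex of free $S$-modules
\[
F=\Bigl(\bigoplus_jV_j\otimes R\otimes K_j,\ d_K+\sum_j[\delta_{j-1,j}]\otimes\partial_j\Bigr).
\]
Filtering $F$ in turn by $j$ gives Koszul complexes as subquotients. Hence $F$ has homology only in exterior degree zero.
The spectral sequence collapses at $E_2$, and $F$ is a free resolution of $H(M)$ of length $s$. The hypothesis on $V_j$ makes
$F_0$ $r$-sparse. So $(A,M)$ is a datum.

Now put $t=0$. For $J\subset\{1,\dots,s\}$, let $y_J$ be the corresponding monomial and $\chi_J\in{\mathbb Z}^s$ the characteristic
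vector. Give $V_j\otimes A\otimes y_J$ the multidegree $\chi_J-\chi_{\{1,\dots,j\}}$, which the differential preserves.
In a fixed multidegree $\mu\in\{-1,0,1\}^s$, the set $J$ is determined by $j$. The index $j$ occurs exactly when $j\geq i$ whenever $\mu_i=-1$
and $j<i$ whenever $\mu_i=1$. These $j$ form an interval $[a,b]$, and every interval arises from some $\mu$.
For $a<j\leq b$, the map $\partial_j$ carries the monomial belonging to $j$ to the one belonging to $j-1$, up to sign.

Thus $M\otimes_{A[t]}A$ is a direct sum of shifts of the modules $P_{[a,b]}$, each of which occurs. In the same way $F\otimes_SR$ is a direct sum
of shifts of the $P^\circ_{[a,b]}$. By Lemma \ref{lem:weights}(ii), the largest of their levels is that of $P^\circ$.
\end{proof}

\section{Computational examples}

\begin{ex}\label{ex:chain}
Let $1\leq\ell\leq p+1$ and $1\leq k\leq\Phi_r(p,\ell)$. We construct a datum with
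\[
L(M)=k,\qquad\ell(M)=\min\{k,\ell\}.
\]
Exactly $\Phi_r(p,\ell)$ integers in $[0,p]$ have remainder less than $\ell$ on division by $\ell+r$. Let $w_0<\dots<w_{k-1}$ be the first $k$ of
them. Take $A=R=\Q[u]/(u^2)$ with $\deg u=2r$. Let $P$ have generators $e_0,\dots,e_{k-1}$, where $e_i$ has degree $i(2r-1)$ and weight $w_i$, and
put $de_0=0$ and $de_i=e_{i-1}u$. Each difference $w_i-w_{i-1}$ is $1$ or $r+1$, so Lemma \ref{lem:cube} applies.

As a DG module, $P$ consists of the first $k$ terms of the minimal resolution of $\Q$. Its level is $k$ by \eqref{eq:res};
compare \cite[Proposition 3.5]{K1}, where this computation is credited to Schmidt. Each $P_{[a,b]}$ is a chain of the same kind with at most $k$
generators. The complex $P^\circ$ retains only the arrows with $w_i-w_{i-1}=1$. It is a sum of chains, the longest of which has $\min\{k,\ell\}$
generators. This gives the stated values.
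\end{ex}

\begin{ex}\label{ex:cancel}
Let $r<p$ and $2\leq\ell\leq p+1$. We construct a datum with
\[
\ell(M)=\ell,\qquad L(M)\leq\min\{r,\ell-1\}.
\]
Put $n=\ell-1$ and $A=R=\Q[u_1,\dots,u_n]$ with $\deg u_i=2r$. Let $K(u)$ and $K(t)$ be the Koszul complexes over $S$ on $u_1,\dots,u_n$ and on
$t_1,\dots,t_{r+1}$. Shift $K(t)$ so that its top generator $\omega$ has degree $-1$. Its bottom generator $\eta$ then has degree $-r(2r+1)$.
Let $M$ be $K(u)_{[0,r]}\oplus K(t)$, with the generator $1\in K(u)$ added to $d\omega$.

Since $r+1\geq2$, the element $\eta$ is still a cycle and $t_1\eta,\dots,t_{r+1}\eta$ are still boundaries. Hence
\[
H(M)\cong S/(u_1,\dots,u_n)\ \oplus\ Z_r\ \oplus\ \eta\cdot S/(t_1,\dots,t_{r+1}),
\]
where $Z_r$ is the module of cycles of weight $r$ in $K(u)$. This is $r$-sparse, and its projective dimension is $\max\{n,r+1\}\leq p$.
After base change to $R$, the first summand has level $n+1$ by \eqref{eq:res}, the second has level at most $n$, and the third has level one.
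So $\ell(M)=\ell$.

In $M\otimes_SR$, the generators $\omega$ and $1$ span an acyclic submodule. The quotient is the sum of a free module and
$K(u)_{[1,r]}\otimes_SR$, and it has $\min\{r,n\}$ stages.
\end{ex}

The remaining example accounts for the term $2\ell-4$.

\begin{prop}\label{prop:massey}
Let $2\leq n\leq p$ and $r=2n-3$. There is a datum with $L(M)\leq n$ and $\ell(M)=n+1$.
\end{prop}

The construction uses the classical description of Massey products by upper triangular matrices; see \cite{Dw}. Put
\[
N=2n-1=r+2,\qquad\nu=N+n=3n-1,
\]
so that $N\geq3$ and $\nu<2N$. For $0\leq i<j\leq\nu$, take a generator $x_{ij}$ of degree $(j-i)(2r-1)+1$. Its \emph{support} is the
interval $(i,j]=\{i+1,\dots,j\}$, and its \emph{length} is $j-i$. Let $U$ be the free graded commutative algebra on the $x_{ij}$, modulo
all products of two generators whose supports meet. The formula
\[
dx_{hj}=(-1)^{h+1}\sum_{h<i<j}x_{hi}x_{ij}
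\]
defines a differential. It preserves the decomposition $U=\bigoplus_IU_I$ by supports $I\subset\{1,\dots,\nu\}$.
Let $A\subset U$ be the DG subalgebra generated by the $x_{ij}$ of length less than $N$, and let $R=H(A)$. In $R$ we have the classes
\begin{gather*}
x_i=[x_{i-1,i}]\quad(1\leq i\leq\nu),\qquad c_j=[dx_{j,j+N}]\quad(0\leq j\leq n),\\
z_j=c_jx_{j+N+1}\quad(0\leq j<n).
\end{gather*}

\begin{lem}\label{lem:R}
The algebra $R$ has a basis consisting of the products of classes $x_i$, $c_j$ and $z_j$ whose supports are pairwise disjoint and
non-adjacent. The product $x_{j+1}c_{j+1}$ is a non-zero multiple of $z_j$. Moreover $R$ is $r$-sparse.
\end{lem}

\begin{proof}
The complex $A_I$ is the tensor product of the $A_J$ over the maximal intervals $J$ of $I$. So let $I$ be an interval of $k\geq2$ integers.
The monomials of $U_I$ correspond to the subsets of the $k-1$ places at which $I$ can be cut, and $d$ adds one cut. Pairing monomials by the
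presence of the first cut shows that $U_I$ is acyclic. Thus $H^{*+1}(A_I)\cong H^*(U_I/A_I)$, which is zero for $k<N$.

For $k=N$, the quotient has a single monomial, and it gives $c_j$. For $k=N+1$, the quotient has the form $\Q\to\Q^2$ with both components
non-zero. Its cohomology is spanned by either of the two monomials in $\Q^2$. These give $c_jx_{j+N+1}$ and $x_{j+1}c_{j+1}$.

Let $k\geq N+2$. Since $k<2N$, every monomial of $U_I/A_I$ has exactly one factor of length at least $N$. Filter by the length of that factor.
The piece belonging to a given long factor is acyclic unless at most one index of $I$ remains on each side of it. Four monomials survive, and they
form a complex $\Q\to\Q^2\to\Q$ with both maps non-zero. This complex is exact.

Finally, $\deg x_i=2r$ and $\deg c_j=2rN-r$, so $R$ is $r$-sparse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:massey}]
\emph{A module of level at most $n$.}
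Consider the free graded $A$-module on $e_0,\dots,e_\nu$, with $\deg e_i=i(2r-1)$. Let $\nabla$ be the operator which satisfies the Leibniz rule
and is given by $\nabla e_j=\sum_{0<j-i<N}e_ix_{ij}$. By the formula for $dx_{hj}$, the $(h,j)$ entry of $\nabla^2$ vanishes when $j-h<N$.
Divide the generators into three consecutive blocks of size $n$, spanning $Q_1$, $Q_2$ and $Q_3$, and write
\[
\nabla=\begin{pmatrix}d_1&u&*\\0&d_2&v\\0&0&d_3\end{pmatrix},\qquad
\alpha=d_1u+ud_2,\qquad\beta=d_2v+vd_3.
\]
Then $d_i^2=0$, and so $d_1\alpha=\alpha d_2$ and $d_2\beta=\beta d_3$. The maps $\alpha$ and $\beta$ are blocks of $\nabla^2$, and each has a single
non-zero entry:
\[
\alpha e_{2n-1}=\pm e_0\,dx_{0,N},\qquad\beta e_{3n-1}=\pm e_n\,dx_{n,\nu}.
\]
Since $n\geq2$, we have $\alpha\beta=0$. Hence
\[
C=Q_1\oplus\Sigma^{-1}Q_2\oplus\Sigma^{-2}Q_3,\qquad
d=\begin{pmatrix}d_1&\alpha&0\\0&-d_2&\beta\\0&0&d_3\end{pmatrix}
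\]
is a DG module. It has $n$ stages, spanned by the triples $e_i,e_{n+i},e_{2n+i}$ for $0\leq i<n$.

The definitions of $\alpha$ and $\beta$ give
\[
d(\xi,v\eta,\eta)=(d_1\xi+\alpha v\eta,\ vd_3\eta,\ d_3\eta),\qquad
d(-u\eta,\eta,0)=(ud_2\eta,-d_2\eta,0).
\]
Thus the elements of these two forms span complementary DG submodules of $C$. The first is isomorphic to
\[
P=Q_1\oplus\Sigma^{-2}Q_3,\qquad d=\begin{pmatrix}d_1&\alpha v\\0&d_3\end{pmatrix}.
\]
Therefore $\level_AP\leq n$.

For $0\leq i<n$, give $e_i$ weight $i$ and give $e_{2n+i}$ weight $i+1$. As $2n=r+3$, the degree of each generator of $P$ is congruent to minus its
weight modulo $r$. The differential of $P^\circ$ is
\[
\delta e_0=0,\qquad\delta e_{2n}=\pm e_0z_0,\qquad\delta e_i=e_{i-1}x_i\quad(0<i<n\ \text{or}\ 2n<i\leq\nu).
\]
Apply Lemma \ref{lem:cube} with $s=n$. Every $P_{[a,b]}$ other than $P$ has at most $n$ weights, so $L(M)\leq n$. Since $P^\circ$ has $n+1$
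weights, it remains to prove that $\level_RP^\circ>n$.

\smallskip
\emph{The level over cohomology.}
Let $F_k=R/(x_1)\otimes(R^+)^{\otimes k}\otimes R$ be the bar resolution of $R/(x_1)$. By Lemma \ref{lem:R} we have $x_ix_{i+1}=0$,
$z_0x_{2n+1}=0$ and $z_0\in(x_1)$. With suitable signs, the formulas
\[
e_i\mapsto\pm[x_1|\cdots|x_i],\qquad e_{2n+i}\mapsto\pm[z_0|x_{2n+1}|\cdots|x_{2n+i}]\qquad(0\leq i<n)
\]
therefore define a chain map $P^\circ\to F$. In the complex $F\otimes_RR/(x_\nu)$, put
\begin{align*}
\zeta_j&=[x_1|\cdots|x_j|z_j|x_{j+N+2}|\cdots|x_\nu]&&(0\leq j<n),\\
\pi_j&=[x_1|\cdots|x_j|c_j|x_{j+N+1}|\cdots|x_\nu]&&(0\leq j\leq n).
\end{align*}
Suppose that $\level_RP^\circ\leq n$. Evaluate the null-homotopy of Lemma \ref{lem:weights}(iii) on $e_\nu$. Since $\delta e_\nu=e_{\nu-1}x_\nu$, we
obtain $\zeta_0=db$ in $F\otimes_RR/(x_\nu)$, where $b$ has bar length $n+1$.

We may assume that $b$, like $\zeta_0$, involves each index $1,\dots,\nu$ once and has internal degree $2r\nu-r$. Each monomial of $b$ then contains a
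class $c_j$ or $z_j$. There are only $N+n$ indices to fill $n+1$ places. So $b$ is a linear combination of \emph{words}, that is, of rearrangements of
the entries of some $\pi_j$. Write $b(\pi)$ for the coefficient of a word $\pi$. Comparing coefficients in $db=\zeta_0$ gives two rules.
\begin{enumerate}
\item[(a)] If $\pi$ does not begin with $x_1$, then $b(\pi)=0$. Indeed, its first entry $g$ is non-zero in $R/(x_1)$, and the term
$g[\,\cdots]$ of $d\pi$ occurs in the boundary of no other word. In the same way, $b(\pi)=0$ if $\pi$ does not end with $x_\nu$.
\item[(b)] If $\pi$ and $\pi'$ differ by exchanging neighbouring entries $x_i$ and $x_k$ with $|i-k|\geq2$, then $b(\pi)=\pm b(\pi')$. Indeed, the
term in which these two entries are multiplied is non-zero and occurs only in $d\pi$ and $d\pi'$.
\end{enumerate}

The element $\zeta_j$ occurs in the boundary of exactly four words. They are obtained by replacing $z_j$ with
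\[
c_j|x_{j+N+1},\qquad x_{j+1}|c_{j+1},\qquad x_{j+N+1}|c_j,\qquad c_{j+1}|x_{j+1}.
\]
The first two words are $\pi_j$ and $\pi_{j+1}$. In the third, rule (b) moves $x_{j+N+1}$ to the front. In the fourth, it moves $x_{j+1}$ to the end.
By rule (a), these two words have coefficient zero. So the coefficient of $\zeta_j$ in $db$ is a linear combination of $b(\pi_j)$ and $b(\pi_{j+1})$ in
which both scalars are non-zero.

By rule (a), $b(\pi_0)=b(\pi_n)=0$. The coefficients of $\zeta_{n-1},\dots,\zeta_1$ in $db$ vanish, which gives in turn
$b(\pi_{n-1})=\dots=b(\pi_1)=0$. Then the coefficient of $\zeta_0$ in $db$ vanishes too, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:realize} it suffices to give data. Part (ii) is Example \ref{ex:chain} with $k=\Phi_r(p,\ell)$.

For (i) we may assume that $r=\max\{p,2\ell-4\}-1$. If $r=p-1$ and $\ell=1$, then $\Phi_r(p,1)=2$ and (ii) applies. If $r=p-1$ and $\ell\geq2$, use
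Example \ref{ex:cancel}. Otherwise $r=2\ell-5$, and we use Proposition \ref{prop:massey} with $n=\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $r=1$, so that $\Phi_1(p,\ell)=p+1-\lfloor(p+1)/(\ell+1)\rfloor$. The conditions are necessary by Theorems \ref{thm:main} and \ref{thm:upper}.
Conversely, let $(p,\ell,L)$ satisfy them. If $L\geq\ell$, use Example \ref{ex:chain} with $k=L$. If $L<\ell$, then $p\geq2$, and Example \ref{ex:cancel}
gives a datum with $\ell(M)=\ell$ and $L(M)=1$. Combine it with Example \ref{ex:chain} for $k=L$, as in Remark \ref{rem:sum}. In both cases
Lemma \ref{lem:realize} provides the fibre square.
\end{proof}

\section{Appendix}

We explain the minimal models used in Definition \ref{defn:order}; the general results quoted here are in \cite{Ke} and \cite{LH}. Choose base points
preserved by $f$, so that $C^*(B)$ and $C^*(X)$ are augmented. All structures and morphisms are taken to be strictly unital.

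By Kadeishvili's theorem, there are $A_\infty$-structures with $m_1=0$ on the cohomology algebras, together with quasi-isomorphisms
$i_B:H^*(B)\to C^*(B)$ and $i_X:H^*(X)\to C^*(X)$ which induce the identity. An $A_\infty$-quasi-isomorphism has a homotopy inverse. Hence there is an
$A_\infty$-morphism $\{f_k\}$ such that $i_X\circ\{f_k\}$ is homotopic to $C^*(f)\circ i_B$. The module version of the theorem gives operations $\{m_k^E\}$
with $m_1^E=0$ which make $H^*(E)$ quasi-isomorphic to the restriction of $C^*(E)$ along $i_B$. A minimal model of $(q,f)$ is any choice of such data.
Homotopic morphisms induce isomorphic functors on derived categories, so a minimal model may be used to compute $C^*(E)\Lo_{C^*(B)}C^*(X)$.

Suppose that $(q,f)$ is relatively $\K$-formalizable in the sense of \cite{K1}. This means that, for $Y=E,B,X$, there are quasi-isomorphisms of DG algebras
\[
H^*(Y)\xleftarrow{\ \phi_Y\ }TV_Y\xrightarrow{\ \psi_Y\ }C^*(Y)
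\]
from free models, compatible up to homotopy with $q$ and $f$. Let $i_Y$ be the composite of $\psi_Y$ with an $A_\infty$ homotopy inverse of $\phi_Y$. Then
$C^*(f)\circ i_B\simeq i_X\circ H^*(f)$ and $C^*(q)\circ i_B\simeq i_E\circ H^*(q)$. After composing with an automorphism of the cohomology diagram, we may
assume that each $i_Y$ induces the identity. The cohomology diagram with no higher operations is thus a minimal model, and $(q,f)$ is formalizable to
order $\infty$.

\end{document}
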